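\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainlemma}{Main Lemma}
\newtheorem*{packinglemma}{Packing Lemma}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ALG}{\mathit{ALG}}
\newcommand{\eps}{\varepsilon}

\title{Scheduling with a Random Sample:\\ Tight Bounds for Identical and Related Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online makespan minimization becomes easier when the jobs arrive in random order. We determine what can be achieved if only a small initial part of the input is random and an adversary orders the rest. For this sampling model Albers and Janke gave a 1.75-competitive algorithm on identical machines. They conjectured that sampling alone cannot beat $1.585$.

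We prove the conjecture and match it. For guarantees that hold with high probability as the number of machines grows, the optimal ratio is the largest root $\rho\approx1.58504$ of $4x^3-8x^2+2x+1$. The same deterministic algorithm works on machines of different speeds, provided that the fastest machines are numerous and supply a fixed fraction of the total speed. There the optimal ratio is the golden ratio $\phi\approx1.61803$. An arbitrarily small constant fraction of the input suffices as a sample.

The algorithm needs an estimate of the number of jobs. On related machines this is indispensable, even if the whole order is random. Without an estimate, the best expected ratio of a randomized algorithm lies between $(e+1)^{1+1/e}/e>2.2175$ and $2/\ln2<2.886$.
\end{abstract}

\section{Introduction}
In makespan minimization, jobs of positive sizes $p_1,\ldots,p_n$ must be distributed among $m$ parallel machines without preemption. A job of size $p$ takes time $p/s$ on a machine of speed $s$. The \emph{load} of a machine is the time it needs for its jobs, and the \emph{makespan} is the largest load. The machines are \emph{identical} if all speeds agree and \emph{related} in general.

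An online algorithm receives the jobs one at a time and has to place each job at once and for good. Its makespan $A(\CJ)$ on an input $\CJ$ is compared with the optimum $\OPT(\CJ)$. In the \emph{adversarial model} the algorithm is $c$-competitive if $A(\CJ)\le c\cdot\OPT(\CJ)$ for every input and every order.

Albers and Janke~\cite{AJ20,AJ21} showed that much better ratios are possible on identical machines if the order is uniformly random. This leaves two questions. How much of the order has to be random? And does the benefit survive when the machines have different speeds? We study both in the \emph{sampling model}, in which the first few jobs are a random sample of the input and the others arrive in adversarial order. We determine its optimal ratio for identical and for related machines.

\smallskip
{\bf Previous work:}
On identical machines Graham's \emph{Greedy} is $(2-1/m)$-competitive~\cite{G}. For large $m$ the deterministic adversarial ratio is at most $1.9201$~\cite{FW} and at least $1.8871$~\cite{XT}. If the total size of the jobs is announced in advance, the optimal ratio drops to $\rho\approx1.585$. The lower bound is due to Albers and Hellwig~\cite{AH} and the algorithm to Kellerer, Kotov and Gabay~\cite{KKG}.

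On related machines Aspnes et al.~\cite{AAFPW} obtained the first constant ratio. Berman, Charikar and Karpinski~\cite{BCK} gave a randomized $4.311$-competitive algorithm. Chen and Xiao~\cite{CX} recently proved a deterministic upper bound of $4.858$ and a randomized lower bound of $e$.

Random order does not help \emph{Greedy} for large $m$~\cite{OT}. Albers and Janke achieved the ratio $1.8478$ when $n$ is unknown~\cite{AJ20} and $1.535$ when $n$ is known~\cite{AJ21}. Both guarantees hold with high probability. The second paper also considers the sampling model, which comes from work on the secretary problem~\cite{CCFOT,KNR}. Its $1.535$-competitive algorithm loses its guarantee in that model, but a simpler one remains $1.75$-competitive. The authors conjecture that no algorithm relying on sampling alone can beat $1.585$. Random order has also been studied for unrelated machines, where the ratio is unbounded~\cite{IKLPP}. We know of no bounds specific to related machines.

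\smallskip
{\bf Our contribution:}
We scale the largest speed to $1$, call the machines of this speed \emph{fast}, and let $k$ be their number. A set of machines is \emph{$B$-bounded} if its total speed is at most $Bk$. Our results hold for any fixed $B$ as $k\to\infty$, and the ratios do not depend on $B$. This covers identical machines and every fixed mixture of speeds. The number of distinct speeds and the smallest speed are unrestricted.

Our main result settles the sampling model under the high-probability measure of~\cite{AJ20,AJ21}. The optimal ratio is
\[
\rho\approx1.58504\ \text{ on identical machines}\qquad\text{and}\qquad\phi\approx1.61803\ \text{ on related machines}.
\]
The first lower bound proves the conjecture of Albers and Janke, and the matching algorithm improves their $1.75$. Both lower bounds hold for randomized algorithms and for samples of any fixed fraction below one. Both upper bounds come from one deterministic algorithm, which uses a small sample and needs $n$ only approximately. In particular, $\phi$ is achievable on related machines in random order. It is optimal there too if $n$ is known only up to a small relative error.

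We then consider related machines in the model of~\cite{AJ20}, where the order is random but nothing is known about $n$. We give a randomized algorithm whose expected ratio is arbitrarily close to $2/\ln2$. We prove a lower bound of $2.2175$, which also applies to adversarial order. So the ratios below $2$ known for identical machines do not carry over, and an estimate of $n$ is provably valuable.

Both of our algorithms reserve slots according to a predicted input. This idea is borrowed: it appears in~\cite{AJ21} and in bin packing with predictions or samples~\cite{AKS,BP}. The new ingredient is a small pool of fast machines that absorbs the unpredicted large jobs, even when the input leaves no machine to spare. As in~\cite{AJ20}, we isolate a likely property of the input and then argue in the worst case. The algorithm for unknown $n$ uses randomized doubling as in~\cite{BCK}.

Several questions remain. We do not close the gap for unknown $n$, and we do not narrow the gap left in~\cite{AJ20} for identical machines. We also do not know whether $B$-boundedness can be dropped.

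\section{Strong competitiveness with a sample}\label{sec:model}
In the \emph{sampling model} an adversary fixes a set $\CJ$ of $n$ jobs. The algorithm is given $n$, or an estimate $\tilde n$, and chooses a sample size. It first receives a uniformly random subset of $\CJ$ of that size. The other jobs follow in an order that the adversary may choose after seeing the sample. All jobs, including those of the sample, must be scheduled on arrival.

In the \emph{random-order model} all of $\CJ$ arrives in uniformly random order. An algorithm is $c$-competitive in this model if its expected makespan is at most $c\cdot\OPT(\CJ)$ for every $\CJ$. Every guarantee for the sampling model also holds for random order, given the same information about $n$.

The following notion is taken from~\cite{AJ20}, with $k$ in the role of $m$.

\begin{definition}
Fix $B$. An algorithm is \emph{nearly $c$-competitive} on $B$-bounded machines if it has the following two properties.
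\begin{itemize}
\item Its adversarial competitive ratio is bounded by a constant independent of $k$.
\item For every $\delta>0$ and all sufficiently large $k$, on every input, its makespan is at least $(c+\delta)\OPT$ with probability at most $\delta$.
\end{itemize}
\end{definition}

If the constant is $C$, the expected makespan is at most $(c+\delta+\delta C)\OPT$. Hence such an algorithm also attains $c$ in expectation as $k\to\infty$. The \emph{optimal ratio} is the infimum of the values $c$ for which, for every $B$, a nearly $c$-competitive algorithm exists.

\section{Description of the new algorithm}\label{sec:alg}
Let $c$ be the target ratio and let $\sigma=c-1$. A machine whose load is at most $\OPT$ can accept any job of processing time at most $\sigma\OPT$. A fast machine whose load is at most $\sigma\OPT$ can accept any job at all. The algorithm has to ensure that a machine of the second kind exists whenever a large job needs one.

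\subsection{How a sample helps}
The sample tells us roughly how many jobs of each size will come. We round these numbers down, so that the forecast is really contained in the input, and we reserve slots according to an optimal schedule for the forecast. Few jobs are left without a slot. The small ones among them are spread over the fast machines.

The large ones are the difficulty. If there is about one large job per machine, we cannot keep machines empty for them. Instead we cancel the slots of the \emph{smallest} large jobs and collect these jobs in a pool of fast machines. If further large jobs arrive, the optimum grows, and some job in the pool becomes small by comparison. Its machine can then take a second job.

\subsection{Formal definition}
Let $c=\rho$ if the machines are identical and $c=\phi=(1+\sqrt5)/2$ otherwise. Put
\[
\sigma=c-1\qquad\text{and}\qquad\tau=2c\sigma-1 .
\]
The equation defining $\rho$ is equivalent to $2\sigma\tau=1$. For $c=\phi$ we have $\sigma=1/\phi$ and $\tau=1$. In both cases
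\begin{equation}\label{eq:const}
\sigma>\tfrac12,\qquad\tau\le1,\qquad1+\tau=2c\sigma,\qquad2\tau\ge1/\sigma .
\end{equation}
Fix $0<\eps\le1/3$ and set
\[
\eta=\frac{\eps^2}{4000B}\qquad\text{and}\qquad d=\Bigl\lfloor\frac{\eps k}{20}\Bigr\rfloor .
\]
We require $|\tilde n-n|\le\eta n/2$. If $k<2/\eta^2$, the algorithm $\ALG$ runs \emph{Greedy} on the fast machines. Otherwise $\eps k/40\le d\le\eps k/20$ and $6d\le k/10$, and $\ALG$ proceeds as follows. It rounds every size up to a power of $1+\eps$. From now on sizes are the rounded ones, and $T$ is the optimum makespan of the rounded input. Thus $T\le(1+\eps)\OPT$.

\paragraph{The sample.}
Each of the first $\lceil\eta\tilde n\rceil$ jobs is put on a least loaded fast machine.

\paragraph{The forecast.}
Let $a(x)$ be the number of sample jobs of size $x$, and let $A(x)$ be the number of size at least $x$. The \emph{forecast} $\CF$ consists of
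\[
f(x)=\max\bigl\{0,\ \lfloor a(x)/\eta-4(A(x)+\eta k)\rfloor\bigr\}
\]
jobs of each size $x$. Let $\Lambda$ be the maximum of $\OPT(\CF)$ and the size of the largest sample job. We rescale the sizes so that $\Lambda=1$. A job is \emph{heavy} if its size exceeds $\sigma$, and \emph{light} otherwise.

\paragraph{The machines.}
A machine is \emph{upper} if its speed is at least $\sigma$. Let $M\ge k$ be the number of upper machines. The \emph{auxiliary} machines are the $3d$ fastest machines with speed in $[1/2,\sigma)$, or all such machines if there are fewer. If the machines are identical, all of them are upper and none is auxiliary.

The \emph{pool} consists of $6d$ fast machines. We first choose machines that hold a heavy sample job and complete the pool with the least loaded other fast machines. The fast machines outside the pool are \emph{ordinary}.

\paragraph{The plan.}
Take an optimal schedule for $\CF$. Its loads are at most $1$, so every heavy job lies on an upper machine and no two of them share a machine. Modify it in three steps.
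\begin{enumerate}
\item If there are more than $M-6d$ heavy jobs, delete all but the $M-6d$ largest. This deletes at most $6d$ jobs.
\item Select $6d$ upper machines without a heavy job. Delete all jobs on them and on the auxiliary machines. These jobs are light, and their total size is at most $6d+3d\sigma\le8d$.
\item For each selected machine that is not fast, pick a separate unselected fast machine and move its jobs to the selected machine. The new load is at most $1/\sigma=\phi$, since this step occurs only for $c=\phi$.
\end{enumerate}
Now $6d$ fast machines are empty. Permute the contents of the fast machines so that these form the pool. Each job of the resulting schedule becomes a \emph{slot} for a future job of the same size. Slots contribute load at most $1$ to a fast machine and at most $c$ to any machine. Pool machines and auxiliary machines have no slots.

\paragraph{The remaining jobs.}
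A job that does not occupy a slot is \emph{unplanned}; this includes the sample. The \emph{side load} of an ordinary machine is the total size of its unplanned jobs. The \emph{heavy load} of a pool machine is the total size of its heavy jobs. After the sample, a job of size $p$ is placed by the first of these rules that applies.
\begin{enumerate}
\item[(R1)] If a slot of size $p$ is free, use it.
\item[(R2)] If the job is light, put it on an ordinary machine of least side load.
\item[(R3)] If some empty auxiliary machine can process the job within time $\phi$, put it on the slowest such machine.
\item[(R4)] If every pool machine holds a heavy job, no auxiliary machine is empty and $p\le\tau$, put the job on an ordinary machine of least side load.
\item[(R5)] Put the job on a pool machine of least heavy load.
\end{enumerate}

\begin{theorem}\label{th:main}
$\ALG$ is nearly $(c+3\eps)$-competitive in the sampling model, where $c=\rho$ on identical machines and $c=\phi$ on $B$-bounded machines.
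\end{theorem}

Together with Theorems~\ref{th:lb1} and~\ref{th:lb2} this gives our main result.

\begin{corollary}
In the sampling model, with a sample of at most a fixed fraction $\theta\in(0,1)$ of the jobs, the optimal ratio is $\rho$ on identical machines and $\phi$ on related machines.
\end{corollary}

\section{Analysis of the algorithm}
\subsection{Analysis basics}
Since the machines are $B$-bounded, jobs that can be scheduled with makespan $z$ have size at most $z$ each and at most $Bkz$ in total. We also use the averaging argument behind \emph{Greedy}: if $r$ fast machines carry total size at most $V$, the least loaded one has load at most $V/r$.

\begin{proposition}\label{prop:adv}
The adversarial ratio of $\ALG$ is bounded by a function of $\eps$ and $B$.
\end{proposition}
\begin{proof}
\emph{Greedy} on the fast machines creates loads of at most $(B+1)T$. This covers small $k$ and the sample. The forecast is contained in $\lceil1/\eta\rceil$ copies of the sample, so $\Lambda\le\lceil1/\eta\rceil T$. Slots and rule (R3) create loads of at most $\phi\Lambda$. By averaging, side loads are at most $(2B+1)T$, and (R5) creates heavy loads of at most $(Bk/(6d)+1)T\le(7B/\eps+1)T$.
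\end{proof}

For the rest of this section let $k\ge2/\eta^2$.

\subsection{Stable job sequences}
Let $n(x)$ be the number of jobs of $\CJ$ of size $x$, and let $N(x)$ be the number of size at least $x$. Put $U(x)=N(x)+k$.

\begin{definition}
A job sequence is \emph{stable} if $|A(x)/\eta-N(x)|\le\eta U(x)$ for all $x>0$.
\end{definition}

Stability depends only on the sample, so the adversary cannot influence it by ordering the other jobs.

\begin{mainlemma}\label{ml:1}
For every input, the sequence is stable with probability at least $1-4\eta^{-4}e^{-\eta^4k/2}$.
\end{mainlemma}
\begin{proof}
Fix $x$ with $N=N(x)\ge1$. The variable $A(x)$ is hypergeometric with mean $\lceil\eta\tilde n\rceil N/n$. Therefore
\[
|\bE[A(x)]/\eta-N|\le\eta N/2+1/\eta\le\eta(N+k)/2 .
\]
Hoeffding's inequality for $N$ draws without replacement~\cite{H} states that $\bP[|A(x)-\bE[A(x)]|\ge z]\le2e^{-2z^2/N}$. With $z=\eta^2(N+k)/2$, the stability condition fails at $x$ with probability at most $2e^{-\eta^4(N+k)/2}$. The value $N$ determines the set of jobs of size at least $x$, so it suffices to sum this bound over $N\ge1$.
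\end{proof}

\begin{lemma}\label{lem:forecast}
On a stable sequence the following statements hold.
\begin{enumerate}
\item[(a)] $\CF$ is a sub-multiset of the jobs that follow the sample. Hence $T\ge1$, and every slot is eventually filled.
\item[(b)] Call the jobs of $\CJ\setminus\CF$, including the sample, \emph{residual}. At most $d$ residual jobs are larger than $1$, and the others have total size at most $d$. In particular, at most $3d$ residual jobs are heavy.
\end{enumerate}
\end{lemma}
\begin{proof}
Stability at $x$ and at $(1+\eps)x$ gives
\[
|a(x)/\eta-n(x)|\le2\eta U(x)\qquad\text{and}\qquad\tfrac23\eta U(x)\le A(x)+\eta k\le\tfrac43\eta U(x).
\]
Thus $a(x)/\eta-4(A(x)+\eta k)\le n(x)-A(x)\le n(x)-a(x)$, which proves (a). Since $\frac23\eta k\ge1$, the same inequalities give
\begin{equation}\label{eq:res}
n(x)-f(x)\le2\eta U(x)+\tfrac{16}{3}\eta U(x)+1\le8\eta U(x).
\end{equation}

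No sample job is larger than $1$. For $x>1$ stability therefore yields $N(x)\le\eta(N(x)+k)$, so $N(x)\le2\eta k\le d$.

Let $W$ be the total size of the residual jobs of size at most $1$. The possible sizes not exceeding a value $z$ form a geometric sequence with sum at most $2z/\eps$. The forecast has total size at most $Bk$. Hence \eqref{eq:res} implies
\[
W\le8\eta\sum_{x\le1}x\,(N(x)+k)\le\frac{16\eta}{\eps}\Bigl(\sum_{j}\min\{p_j,1\}+k\Bigr)\le\frac{16\eta}{\eps}\,(Bk+W+d+k).
\]
As $16\eta/\eps\le1/2$ and $Bk+d+k\le3Bk$, we obtain $W\le96\eta Bk/\eps\le\eps k/40\le d$. The number of heavy residual jobs is at most $d/\sigma+d\le3d$.
\end{proof}

\subsection{An adversarial analysis}
\begin{mainlemma}\label{ml:2}
On every stable sequence the makespan of $\ALG$ is at most $cT+\eps$.
\end{mainlemma}

Fix a stable sequence. Since all slots get filled, the unplanned jobs are, as a multiset, the residual jobs together with the jobs deleted from the plan. In particular, at most $3d+6d=9d$ unplanned jobs are heavy.

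\begin{lemma}\label{lem:sample}
Every sample job is put on a machine of load at most $\eps$. The heavy sample jobs lie on distinct pool machines. The light jobs on any pool machine have total size at most $\eps$.
\end{lemma}
\begin{proof}
The sample has total size at most $d\le\eps k$, which gives the first claim. As $\eps<\sigma$, a machine that receives a heavy sample job receives no further sample job. There are at most $2d$ such machines, so they all belong to the pool. At most $d/\eps\le k/20$ machines have load above $\eps$ after the sample, so the other pool machines have load at most $\eps$. No light job enters the pool later.
\end{proof}

An \emph{overflow job} is a job that is placed by (R4) or (R5) when every pool machine already holds a heavy job. All jobs placed by (R4) are overflow jobs. On a pool machine, all heavy jobs but the first are overflow jobs.

Suppose that an overflow job exists. Then more than $3d$ unplanned jobs are heavy, so Step~1 of the plan deleted a job. Hence there are exactly $M-6d$ heavy slots. Let $y\le1$ be the size of the smallest one. Every deleted heavy job has size at most $y$. Moreover, the first heavy jobs on the pool machines account for $6d$ of the unplanned heavy jobs, so
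\begin{equation}\label{eq:count}
\#\{\text{overflow jobs}\}+\#\{\text{jobs on auxiliary machines}\}\le3d .
\end{equation}

\begin{lemma}\label{lem:r4}
If (R4) is ever applied, then $T>2\sigma$.
\end{lemma}
\begin{proof}
When (R4) is applied, every auxiliary machine holds a heavy job. By \eqref{eq:count} there are fewer than $3d$ auxiliary machines, so every machine with speed in $[1/2,\sigma)$ is auxiliary. Count the $M-6d$ jobs that eventually fill the heavy slots, one job on each pool machine and each auxiliary machine, and the current job. These heavy jobs outnumber the machines of speed at least $1/2$. Every schedule therefore puts two of them on one machine, or one of them on a machine of speed below $1/2$. Either way some load exceeds $2\sigma$.
\end{proof}

The next lemma is the core of the analysis.

\begin{lemma}\label{lem:host}
Whenever (R5) is applied, some pool machine has heavy load at most $\sigma T$.
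\end{lemma}
\begin{proof}
We may assume that the current job $J$ is an overflow job, since otherwise some heavy load is $0$. By \eqref{eq:count}, more than $3d$ pool machines hold exactly one heavy job. Unplanned jobs larger than $y$ are residual and heavy, so there are at most $3d$ of them. Hence some pool machine has heavy load at most $y$, and we are done if $y\le\sigma T$. So assume $y>\sigma T$. Then
\[
T<1/\sigma .
\]

Consider the last overflow job, up to and including $J$, at whose arrival some auxiliary machine was empty. Let $v$ be the largest speed of an auxiliary machine that was empty at that moment, and let $r$ be the number of auxiliary machines faster than $v$. This can only happen for $c=\phi$, and then $v\ge1/2$. If there is no such job, put $v=\infty$ and $r=0$. Call a job \emph{large} if its size exceeds
\[
\ell=\min\{\sigma T,\ \tau,\ \phi v\}.
\]

We claim that $\CJ$ has at most $M+r$ large jobs. By \eqref{eq:const} and $T<1/\sigma$, each of the three terms defining $\ell$ exceeds $T/2$. So an optimal schedule puts the large jobs on distinct machines. For identical machines this proves the claim. For $c=\phi$ we have $\tau=1>\sigma T$ and $T<\phi$. A machine that finishes a large job by time $T$ thus has speed greater than $\min\{\sigma,v\}$. It is an upper machine or one of the $r$ auxiliary machines faster than $v$, and the claim follows.

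On the other hand, the following jobs are large.
\begin{itemize}
\item The $M-6d$ jobs that fill the heavy slots, now or later. Their size is at least $y>\sigma T$.
\item The jobs on the $r$ auxiliary machines faster than $v$. These machines are occupied by the choice of $v$. When (R3) placed their jobs, a machine of speed $v$ was empty and was passed over. So their size exceeds $\phi v$.
\item Every overflow job placed by (R5), up to and including $J$. If no auxiliary machine was empty at its arrival, its size exceeds $\tau$, because (R4) did not apply. Otherwise a machine of speed $v$ was empty, and its size exceeds $\phi v$, because (R3) did not apply.
\end{itemize}
The first two groups and $J$ are $M-6d+r+1$ large jobs outside the pool. Hence the pool currently contains at most $6d-1$ large jobs, and one of its machines holds none. By the third item this machine has received no overflow job. It holds a single heavy job, whose size is at most $\ell\le\sigma T$.
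\end{proof}

\begin{proof}[Proof of Main Lemma~\ref{ml:2}]
A machine that is not fast receives only jobs in slots or a single job by (R3). Its load is at most $c\le cT$. By Lemmas~\ref{lem:sample} and~\ref{lem:host}, a pool machine has load at most $\eps+\sigma T+T=cT+\eps$.

It remains to consider the ordinary machines. Their unplanned jobs are residual jobs of size at most $1$, deleted light jobs, and at most $3d$ jobs placed by (R4). The total size is at most $d+8d+3d=12d\le\eps(k-6d)$. By averaging and Lemma~\ref{lem:sample}, each of these jobs is put on a side load of at most $\eps$. If the last unplanned job on a machine is light, the load of the machine is at most $1+\eps+\sigma=c+\eps$. Otherwise that job was placed by (R4), and by Lemma~\ref{lem:r4} the load is at most
\[
1+\eps+\tau=2c\sigma+\eps\le cT+\eps .\qedhere
\]
\end{proof}

Since $T\ge1$, the makespan on a stable sequence is at most $(c+\eps)(1+\eps)\OPT\le(c+3\eps)\OPT$. With Proposition~\ref{prop:adv} and Main Lemma~\ref{ml:1}, this proves Theorem~\ref{th:main}.

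\section{An unknown number of jobs}
In this section the order is uniformly random and the algorithm knows nothing about $n$. We make no attempt to bound its running time.

\begin{theorem}\label{th:unknown}
For every $B$ and every $c>2/\ln2$ there is a randomized algorithm that is $c$-competitive in the random-order model on $B$-bounded machines, for all sufficiently large $k$.
\end{theorem}

We again round sizes up to powers of $1+\eps$, where $\eps\le1/3$. Let $T_t$ be the optimum makespan of the first $t$ rounded jobs and let $T=T_n$. The following lemma is proved in the appendix.

\begin{packinglemma}
Let $0<\beta<1$ and $h>0$. There is a deterministic online procedure $\Pi_h$ that either rejects a job or assigns it to a machine, and that never creates a load above $h$. With probability $1-O(k^{-1/2})$ it \emph{succeeds}: for every $t$ with $T_t\le h$, the jobs rejected among the first $t$ have total size at most $\beta kh$. The hidden constant depends only on $\beta$, $\eps$ and $B$.
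\end{packinglemma}

\begin{proof}[Proof of Theorem~\ref{th:unknown}]
Let $Q=\lceil1/\eps\rceil$, $\gamma=\eps/4$ and $\beta=\gamma^{Q+1}$. Fix disjoint sets $P_0,\ldots,P_{Q-1}$ of fast machines with $|P_j|=\lceil\gamma^{j+1}k\rceil$. Draw $u\in[0,1)$ and $w\in\{0,\ldots,Q-1\}$ uniformly and independently. For integers $i$ put $h_i=2^{i+u}$ and $j(i)=(i+w)\bmod Q$.

The $t$-th job belongs to \emph{layer} $i$ if $h_{i-1}<T_t\le h_i$. For such a job the algorithm simulates $\Pi_{h_i}$ on the first $t$ jobs and follows its decision, with two exceptions. If the job is rejected, or is assigned to a set $P_j$ with $j>j(i)$, then it is \emph{diverted}. It goes to the machine of $P_{j(i)}$ that has received the least diverted size in this layer.

Every layer $i$ adds at most $Ch_i$ to any load, where $C=B\gamma^{-Q}+2$. If $\Pi_{h_i}$ succeeds and $k$ is large, the diverted jobs of layer $i$ have total size at most
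\[
\Bigl(\beta k+\sum_{j>j(i)}|P_j|\Bigr)h_i\le3\gamma\,|P_{j(i)}|\,h_i\le\eps\,|P_{j(i)}|\,h_i .
\]
In that case the layer adds at most $(2+\eps)h_i$ to a machine of $P_{j(i)}$. It adds nothing to the sets $P_j$ with $j>j(i)$, and at most $h_i$ to every other machine.

Condition on $u$ and $w$. They determine the last layer $i^*$. Write $h=h_{i^*}$ and $j^*=j(i^*)$. Choose a constant $L\ge Q$ with $C2^{-L}\le\eps$. With probability $1-o(1)$ the procedures of the layers $i^*-L,\ldots,i^*$ all succeed, and the makespan is at most $2Ch$ in any case. Assume that they succeed, and split the layers into three groups.
\begin{itemize}
\item The layers $i^*-j^*,\ldots,i^*$ add at most $(2+\eps)h$ to any machine. Indeed, if the machine lies in $P_{j(i)}$ for one of these layers $i$, it receives nothing in the earlier ones, and $2h_i+h_{i+1}+\cdots+h_{i^*}=2h$. Any other machine receives at most $\sum_{i\le i^*}h_i=2h$.
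\item The layers $i$ with $i^*-L\le i<i^*-j^*$ add at most $3h_i$ each, and at most $3\cdot2^{-j^*}h$ together.
\item The layers $i<i^*-L$ add at most $C2^{-L}h\le\eps h$.
\end{itemize}
Given $u$, the index $j^*$ is uniform, so $\bE[2^{-j^*}\mid u]\le2/Q\le2\eps$. Moreover $\log_2(h/T)$ is uniform in $[0,1)$, so $\bE[h]=T/\ln2$. For large $k$ the expected makespan is therefore at most $(2+9\eps)(1+\eps)\OPT/\ln2$. Choose $\eps$ small enough.
\end{proof}

\section{Lower bounds}
All three bounds hold for randomized algorithms. In the first two, $\theta<1$ is fixed and the sample has at most $\theta n$ jobs.

\begin{theorem}\label{th:lb1}
If an algorithm is nearly $c$-competitive on identical machines in the sampling model, then $c\ge\rho$.
\end{theorem}

\begin{theorem}\label{th:lb2}
If an algorithm is nearly $c$-competitive on $2$-bounded machines in the sampling model, then $c\ge\phi$. The same holds in the random-order model if, for some fixed $0<\lambda<1$, the algorithm only receives an estimate with $|\tilde n-n|\le\lambda n$.
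\end{theorem}

\begin{theorem}\label{th:lb3}
Let $c<(e+1)^{1+1/e}/e$. There is a $B$ such that, for every large $k$, there are $B$-bounded machines on which no algorithm without information about $n$ is $c$-competitive in the random-order model.
\end{theorem}

The first construction is modelled on the lower bound of Albers and Hellwig~\cite{AH} for a known total size, which leads to the same constant. Jobs of size $1/100$ serve as padding.

\begin{proof}[Proof of Theorem~\ref{th:lb1}]
Let $\sigma=\rho-1$ and $\tau=1/(2\sigma)$, so that $1+\tau=2\rho\sigma$. For $m\ge8$ consider the following sequence:
\[
m-4\text{ jobs of size }1,\qquad4\text{ of size }\sigma,\qquad2\text{ of size }\tau,\qquad3\text{ of size }2\tau .
\]
Let $\CJ_3$ be this input. Obtain $\CJ_2$ by replacing its last three jobs with padding, and $\CJ_1$ by replacing its last five. All three inputs have $m+5$ jobs.

Clearly $\OPT(\CJ_1)=1$. Pairing the jobs of size $\sigma$ shows that $\OPT(\CJ_2)\le2\sigma$. For $\CJ_3$, put each job of size $\sigma$ with a unit job, pair the jobs of size $\tau$, and leave the largest jobs alone. As $1+\sigma<2\tau$, this gives $\OPT(\CJ_3)\le2\tau$.

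With probability at least $(1-\theta)^9-o(1)$ the sample contains only unit jobs. The adversary then continues in the order above. Fix the random bits of the algorithm and suppose that its ratio is below $\rho$ on all three sequences.

After the first $m$ jobs all loads are below $\rho=1+\sigma$. So every unit job is alone, and no machine holds three jobs of size $\sigma$. After the next two jobs all loads are below $2\rho\sigma=1+\tau$. So a job of size $\tau$ shares a machine neither with a unit job nor with two other jobs. Hence the six jobs of sizes $\sigma$ and $\tau$ lie on the four machines without a unit job, at most two on each. Two of these machines have load at least $2\sigma>1$. Thus at most two machines have load below $1$, and one of the last three jobs is put on a load of at least $1$. The makespan is at least $1+2\tau=\rho\cdot2\tau$, a contradiction.

Therefore, on one of the three inputs, the ratio is at least $\rho$ with probability at least $(1-\theta)^9/3-o(1)$. This does not tend to $0$ as $m\to\infty$.
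\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lb2}]
Take $k$ machines of speed $1$ and $k$ machines of speed $1/\phi$. Suppose that $k$ unit jobs arrive first. If their makespan is below $\phi$, every fast machine holds one of them. A later job of size $\phi$ then finishes no earlier than $1+\phi=\phi^2$ on a fast machine, and no earlier than $\phi^2$ on a slow one. On the other hand, up to $2k-1$ unit jobs and one job of size $\phi$ can be scheduled with makespan $\phi$.

For the sampling model, let $\CJ_1$ consist of $k$ unit jobs and a padding job, and let $\CJ_2$ consist of $k$ unit jobs and a job of size $\phi$. The sample misses the additional job with probability at least $1-\theta$, and the adversary then presents it last. So on one of the two inputs the ratio is at least $\phi$ with probability at least $(1-\theta)/2$.

For random order, let $\CJ_1$ consist of $k$ unit jobs. Obtain $\CJ_2$ by adding $\lfloor\lambda k\rfloor-1$ unit jobs and one job of size $\phi$. The estimate $\tilde n=k$ is valid for both. A random order of $\CJ_2$ starts with $k$ unit jobs with probability $\lambda/(1+\lambda)-o(1)$. So on one of the two inputs the ratio is at least $\phi$ with probability at least $\lambda/(2+2\lambda)-o(1)$.
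\end{proof}

The last construction uses geometric speeds, as do the adversarial lower bounds for related machines; see~\cite{CX}. Since we cannot choose the order, we let the mere length of the input push the optimum through many scales. We need an elementary inequality. Put
\[
\alpha=\frac{e}{\ln(e+1)}>1\qquad\text{and}\qquad\kappa=\frac{1}{\ln(e+1)}\Bigl(\frac{e}{e+1}\Bigr)^{\alpha}.
\]
Then $(\alpha/\kappa)^{1/\alpha}=(e+1)^{1+1/e}/e$.

\begin{lemma}\label{lem:ineq}
For $0<z<1$ we have $z^\alpha\le\kappa\ln\frac1{1-z}$.
\end{lemma}
\begin{proof}
Substitute $z=1-e^{-x}$. The logarithm of $(1-e^{-x})^\alpha/x$ has derivative $\alpha/(e^x-1)-1/x$. Since $(e^x-1)/x$ is increasing, the maximum is attained where $(e^x-1)/x=\alpha$. This happens at $x=\ln(e+1)$, and the value there is $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lb3}]
Fix $q>1$, $0<\delta<1/2$ and positive integers $L$ and $N$. Put $a=q^\alpha$. For $0\le i\le N+L$, \emph{class} $i$ consists of $\lfloor ka^i\rfloor$ machines of speed $q^{-i}$. These machines are $B$-bounded for a $B$ independent of $k$. For $0\le j\le N$ the input has $\lfloor(1-\delta)ka^{j+L}\rfloor$ jobs of \emph{type} $j$, which have size $q^{-j}$.

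Let $n$ be the number of jobs, and let $t_l=\lfloor a^{l-L}n\rfloor$ for $0\le l\le L$. For $l\ge1$, \emph{period} $l$ consists of the positions $t_{l-1}+1,\ldots,t_l$. By Chebyshev's inequality the following event $E$ has probability $1-o(1)$ as $k\to\infty$. For all $j$ and all $l\ge1$, at most $ka^{j+l}$ of the first $t_l$ jobs have type $j$, and period $l$ contains at least $(1-2\delta)(1-1/a)ka^{j+l}$ jobs of type $j$.

On $E$ the first $t_l$ jobs can be scheduled with makespan $q^l$, by giving each job of type $j$ its own machine of class $j+l$. Outside $E$ their optimum is bounded independently of $k$. Suppose that an algorithm is $c$-competitive, and let $C_l$ be its makespan after $t_l$ jobs. Conditioned on the set of these jobs, their order is uniform. The algorithm does not know $n$, so its guarantee applies to this set. Hence
\begin{equation}\label{eq:exp}
\bE[C_l\mid E]\le(c+o(1))\,q^l\qquad(1\le l\le L).
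\end{equation}

Fix a run in which $E$ occurs. Period $1$ contains a job of size $1$, so $C_l\ge1$ for $l\ge1$. Give a job of type $j$ in period $l$ the \emph{weight} $a^{-j}C_l^{-\alpha}$, and give the first $t_0$ jobs weight $0$. The total weight is at least
\[
(N+1)(1-2\delta)(1-1/a)\,k\sum_{l=1}^{L}(q^l/C_l)^\alpha .
\]

Now consider a machine of class $i$. A job of type $j$ takes time $p=q^{i-j}$ on it. If the job arrives in period $l$ and raises the load to $b$, then $b\le C_l$, so its weight is
\[
a^{-i}(p/C_l)^\alpha\le a^{-i}\bigl(p/\max\{b,1\}\bigr)^\alpha .
\]
Since $\alpha>1$, the jobs with $b\le1$ have total weight at most $a^{-i}$. So does the first job with $b>1$. By Lemma~\ref{lem:ineq}, every later job has weight at most $a^{-i}\kappa\ln\frac{b}{b-p}$, and these terms telescope. The machine therefore carries weight at most $a^{-i}(2+\kappa\ln C_L)$. Summing over all machines gives
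\[
(N+1)(1-2\delta)(1-1/a)\sum_{l=1}^{L}(q^l/C_l)^\alpha\le(N+L+1)(2+\kappa\ln C_L).
\]

Take expectations conditioned on $E$. The function $x^{-\alpha}$ is convex and $\ln x$ is concave. If a $c$-competitive algorithm exists for infinitely many $k$, then Jensen's inequality and \eqref{eq:exp} yield
\[
(N+1)(1-2\delta)(1-q^{-\alpha})\,L\,c^{-\alpha}\le(N+L+1)(2+\kappa\ln c+\kappa L\ln q).
\]
If this held for all choices of the parameters, we could let $N\to\infty$, then $L\to\infty$, and then $\delta\to0$ and $q\to1$. We would get $\alpha c^{-\alpha}\le\kappa$, contrary to the assumption on $c$. So it fails for some fixed choice, which proves the theorem.
\end{proof}

\section*{Appendix}
\begin{proof}[Proof of the Packing Lemma]
Scale the sizes so that $h=1$. For each size $x\le1$, let $X_t(x)$ be the number of jobs of size $x$ among the first $t$ jobs. For vectors indexed by these sizes write $\|X\|=\sum_xx\,|X(x)|$. Put $\xi=\beta/5$.

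\emph{The procedure.} Reject all jobs up to and including the first time $b$ with $\|X_b\|\ge\xi k$. Note that $\|X_b\|\le\xi k+1$. Call an integer $r\ge0$ \emph{feasible} if some multiset $Y\le rX_b$ with $\|rX_b-Y\|\le\xi k$ can be scheduled with makespan at most $1$. Take the largest feasible $r$ and turn such a schedule of $Y$ into slots. A later job takes a free slot of its size if there is one, and is rejected otherwise. No load exceeds $1$.

\emph{A likely event.} Let $\mu_t=(t/n)X_n$, and let $t^*$ be the largest $t\le n$ with $\|\mu_t\|\le2Bk$. Put $K=4B/\xi$ and $\delta=\xi/(1+K)$. We claim that, with probability $1-O(k^{-1/2})$,
\begin{equation}\label{eq:close}
\|X_t-\mu_t\|\le\delta k\qquad\text{for all }t\le t^* .
\end{equation}
Each $X_t(x)$ is hypergeometric with mean $\mu_t(x)$ and variance at most $\mu_t(x)$. For $t\le t^*$ the Cauchy--Schwarz inequality gives
\[
\bE\|X_t-\mu_t\|\le\sum_{x\le1}x\sqrt{\mu_t(x)}\le\Bigl(\sum_{x\le1}x\Bigr)^{1/2}\|\mu_t\|^{1/2}\le\sqrt{4Bk/\eps}.
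\]
The norm $\|\mu_t\|$ grows by at most $1$ per step. For large $k$ we can thus choose $O(B/\delta)$ checkpoints, including $0$ and $t^*$, such that it grows by at most $\delta k/5$ from one to the next. By Markov's inequality, with probability $1-O(k^{-1/2})$, we have $\|X_t-\mu_t\|\le\delta k/5$ at all checkpoints. Let $t$ lie between consecutive checkpoints $t'$ and $t''$. As the counts only increase, $\|X_t-X_{t'}\|\le\|X_{t''}-X_{t'}\|\le3\delta k/5$. Adding $\|X_{t'}-\mu_{t'}\|$ and $\|\mu_{t'}-\mu_t\|$ proves \eqref{eq:close}.

\emph{Success.} Assume \eqref{eq:close} and let $T_t\le1$. Then the first $t$ jobs all have size at most $1$, and $\|X_t\|\le Bk$. It follows that $t\le t^*$, for otherwise $\|X_{t^*}\|>2Bk-1-\delta k>Bk$. If $b$ does not exist or $t\le b$, the rejected jobs have total size at most $\xi k+1$.

Let $t>b$. By \eqref{eq:close} we have $\|\mu_b\|\ge\xi k/2$, and hence $t/b\le K$. Since $\mu_s=(s/b)\mu_b$, we obtain
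\[
\|X_s-(s/b)X_b\|\le(1+K)\delta k=\xi k\qquad\text{for all }s\le t .
\]
Let $g=\lfloor t/b\rfloor$. The coordinatewise minimum of $X_{gb}$ and $gX_b$ can be scheduled with makespan at most $1$, so $g$ is feasible. Thus $t/b<r+1$. The jobs rejected after time $b$ and up to time $t$ are contained in the excess of $X_t$ over $Y$. Their total size is at most
\[
\|X_t-(t/b)X_b\|+\|X_b\|+\|rX_b-Y\|\le3\xi k+1 .
\]
Together with the first $b$ jobs, the rejected size is at most $4\xi k+2\le\beta k$ for large $k$.
\end{proof}

\end{document}
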